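\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\bN}{\mathbf N}
\newcommand{\tN}{\widetilde{\mathbf N}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\m}{\mathbf m}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E_N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\csum}{\sideset{}{^*}\sum}

\begin{document}
\title[Asymmetric inclusion process and Wright--Fisher diffusion]
{Convergence of the Condensing Asymmetric Inclusion Process on the Torus
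to the Wright--Fisher Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric inclusion process with $N$ particles on a torus of
$L$ sites, in the thermodynamic limit, with diffusion parameter
$d_N=o(N^{-3})$. Its clusters travel at speeds proportional to their masses
and pass through one another.

We prove that on the time scale $L/d_N$ the ranked cluster masses converge
to the neutral Wright--Fisher diffusion with infinitely many types. The
limit depends neither on the density nor on the strength of the asymmetry.
The result holds from every initial configuration without a macroscopic
occupation number, so it describes the passage from a homogeneous state to
a single condensate. For such initial data, the number of clusters
converges in law to the number of blocks of Kingman's coalescent, and the
condensation time converges to the height of that coalescent.

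The main obstacle is that clusters of equal mass have equal speed and need
not collide. We combine exact martingales for a single collision with an
entropy estimate and an interaction functional, and then show that these
resonances occupy a negligible time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Condensing Asymmetric Inclusion Process}

Let $\mathbb T_L=\mathbb Z/L\mathbb Z$, and let $\Omega_N$ be the set of
$\eta\in\{0,1,2,\dots\}^{\mathbb T_L}$ with $\sum_x\eta_x=N$. We let
$N\to\infty$ with $N/L\to\rho\in(0,\infty)$. Fix $p\in(\frac12,1]$ and put
\[
q:=1-p,\qquad v:=p-q>0,\qquad p_{1}:=p,\qquad p_{-1}:=q.
\]
The asymmetric inclusion process $\eta_N(\cdot)$ has generator
\begin{equation}\label{gen}
\mathcal L_Nf(\eta)=\theta_N\sum_{x\in\mathbb T_L}\sum_{e=\pm1}
p_e\,\eta_x(d_N+\eta_{x+e})
\bigl(f(\eta-\delta^x+\delta^{x+e})-f(\eta)\bigr),
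\qquad \theta_N:=\frac L{d_N},
\end{equation}
where $\delta^x$ is one particle at $x$. We assume throughout that $d_N>0$
and
\begin{equation}\label{dN}
\lim_{N\to\infty}d_NN^3=0.
\end{equation}

The inclusion process goes back to \cite{GKR}, and its condensation at
stationarity to \cite{GRV11}. The motion of the condensate on a fixed graph
was studied in \cite{GRV13,BDG,KS}. In the thermodynamic limit, Cao,
Chleboun and Grosskinsky \cite{CCG} predicted that a homogeneous state
condenses through nucleation, coarsening and saturation. Their main subject
was the totally asymmetric process, $p=1$. Using heuristics and
simulations, they found that
\begin{enumerate}
\item a large cluster overtakes a smaller one by passing through it, a
mechanism first seen in \cite{WE}, and exchanges a small unbiased amount
of mass with it;
\item the typical cluster size grows linearly in time;
\item the second moment of the occupation numbers saturates exponentially
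on the time scale $L/d_N$.
\end{enumerate}

Kim and Landim \cite{KL} settled the saturation regime of the
\emph{symmetric} process when $d_NN^3\log N\to0$: a fixed number of
condensates converge to coalescing Brownian motions. They list the
asymmetric case as an open problem. For that case, the closest rigorous
result we know is \cite[Theorem 3.22]{KS}, which gives the ballistic motion
of a single condensate. The recent work \cite{Gab} treats equilibrium
fluctuations under weak asymmetry, without condensation. On the complete
graph, where all clusters interact at all times, diffusion limits for the
masses are obtained in \cite{CGG}.

Here we identify the limit of the asymmetric process on the torus. We do so
both from finitely many condensates and from a homogeneous state.

\subsection{Condensed Configurations and the Cluster Chain}\label{s:chain}

Let
\[
\cE:=\{\eta\in\Omega_N:\eta_x\eta_{x+1}=0\text{ for all }x\}.
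\]
The occupied sites of an element of $\cE$ are its \emph{clusters}. We put
no bound on their number. For $\eta\in\Omega_N$, let $K(\eta)$ be the
number of occupied sites. Let $\m(\eta)$ be the decreasing rearrangement of
$(\eta_x/N)_x$, completed by zeros.

In the \emph{fast dynamics}, each bond $\{x,x+1\}$ is activated at rate
$\eta_x\eta_{x+1}$. One particle then crosses it, to the right with
probability $p$ and to the left with probability $q$. Empty sites stay
empty, and the absorbing states form the set $\cE$. Absorption is certain,
as we check in Section \ref{s:couple}.

The \emph{cluster chain} $\xi(\cdot)$ on $\cE$ evolves as follows. At rate
one, each particle jumps to the right or left with probabilities $p,q$.
The result is immediately replaced by the state in which the fast dynamics
started from it is absorbed. To compare this chain with $\eta_N$, set
\[
\bar\eta_N(t):=\eta_N\bigl(\inf\{s\ge t:\eta_N(s)\in\cE\}\bigr).
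\]

\begin{thm}\label{thm1}
Let $\eta_N(0)$ be arbitrary, and let $\xi(0)$ be the absorption state of
the fast dynamics started from it. For each $T>0$ there is a coupling such
that, with probability tending to one,
\[
\bar\eta_N(t)=\xi(Lt)\qquad\text{for all }t\le T.
\]
The time that $\eta_N$ spends outside $\cE$ during $[0,T]$ tends to zero in
probability, and $\PP[\eta_N(t)\in\cE]\to1$ for every $t>0$.
\end{thm}

\subsection{Wright--Fisher Diffusion}

Equip
$\nabla:=\{\m=(m_i)_{i\ge1}:m_1\ge m_2\ge\dots\ge0,\ \sum_im_i\le1\}$
with the product topology, which makes it compact. The functions
$\phi_n(\m)=\sum_im_i^n$, $n\ge2$, are continuous and separate points. Let
$\mathcal P$ be the algebra generated by them and the constants. On
$\{\sum_im_i=1\}$, define
\begin{equation}\label{WF}
\fL F:=\sum_{i<j}m_im_j(\partial_i-\partial_j)^2F .
\end{equation}
For $F\in\mathcal P$, this function extends to a unique element of
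$\mathcal P$. Up to a factor of two, $\fL$ is the generator of Ethier and
Kurtz \cite{EK81} without mutation. Write $\mathbf 0=(0,0,\dots)$, and let
$\bu_k$ be the point with $k$ coordinates equal to $1/k$.

The next theorem collects classical facts. Its proof is recalled in
Appendix \ref{appA}.

\begin{thm}\label{thm2}
For every initial point in $\nabla$, the martingale problem for
$(\fL,\mathcal P)$ has a unique solution $\m(\cdot)$, and its paths are
continuous. Let $\kappa(t)$ be the number of nonzero coordinates of
$\m(t)$.
\begin{enumerate}
\item[(a)] Almost surely, $\kappa(t)<\infty$ and $\sum_im_i(t)=1$ for all
$t>0$. The process $\kappa$ is nonincreasing, has no fixed jump time in
$(0,\infty)$, and reaches $1$ at a finite time $T_{\rm fix}$.
\item[(b)] Almost surely, $\m(t)\notin\{\bu_k:k\ge3\}$ for all $t>0$. If
$\m(0)\notin\{\bu_1,\bu_2\}$, then $\kappa=2$ on some open time interval
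preceding the first visit to $\{\bu_1,\bu_2\}$.
\item[(c)] If $\m(0)=\mathbf 0$, then $\kappa(t)$ has the law at time $t$
of the death process that starts from infinity and jumps from $k$ to $k-1$
at rate $k(k-1)$. Given $\kappa(t)=k$, the vector $\m(t)$ is a ranked
uniform point of the simplex with $k$ coordinates.
\end{enumerate}
\end{thm}

The death process in (c) counts the blocks of Kingman's coalescent
\cite{Kin}, run at double speed.

\subsection{Convergence of the Cluster Masses}

We assume one of the following conditions. For random initial
configurations, the limits are understood in probability.
\begin{itemize}
\item[(H1)] $\eta_N(0)\in\Omega_N$ and $N^{-1}\max_x\eta_N(0)_x\to0$. In
this case we set $\m^0:=\mathbf 0$.
\item[(H2)] $\eta_N(0)\in\cE$, $K(\eta_N(0))/N\to0$, and
$\m(\eta_N(0))\to\m^0\in\nabla\setminus\{\bu_k:k\ge2\}$.
\end{itemize}
Condition (H1) covers independent uniformly placed particles, which is the
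initial law in \cite{CCG}. Condition (H2) covers finitely many condensates.

\begin{thm}\label{thm3}
Under {\rm(H1)} or {\rm(H2)}, the process $\m(\bar\eta_N(\cdot))$ converges
in law in $D([0,\infty);\nabla)$ to the Wright--Fisher diffusion
$\m(\cdot)$ started from $\m^0$.
\end{thm}

No microscopic clusters survive beside the macroscopic ones. Let $T_N$ be
the first time at which all particles of $\eta_N$ occupy one site.

\begin{thm}\label{thm4}
Under {\rm(H1)} or {\rm(H2)}, the finite-dimensional distributions of
$(\m(\eta_N(t)),K(\eta_N(t)))_{t>0}$ converge to those of
$(\m(t),\kappa(t))_{t>0}$, and $T_N$ converges in law to $T_{\rm fix}$.
\end{thm}

Since $\fL\phi_2=2(1-\phi_2)$, Theorem \ref{thm2}(c) gives the following
explicit laws.

\begin{cor}\label{cor}
Under {\rm(H1)}, for every $t>0$,
\[
\frac1{\rho^2L}\,\E\Bigl[\frac1L\sum_x\eta_N(t)_x^2\Bigr]
\longrightarrow 1-e^{-2t},
\qquad\text{and}\qquad
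T_N\Longrightarrow\sum_{k\ge2}\frac{e_k}{k(k-1)},
\]
where the $e_k$ are independent exponential variables of mean one.
\end{cor}

\begin{rem}
It was noticed in \cite{CCG} that one exponential curve fits the simulated
second moment during both coarsening and saturation. Corollary \ref{cor}
shows that the curve is exactly exponential in the limit, and gives its
rate. As $t\downarrow0$, Theorem \ref{thm2}(c) yields about $1/t$ clusters,
with approximately exponential sizes of mean $Nt$. In the unaccelerated
time $s=\theta_Nt$, this mean is $\rho d_Ns$. We thus obtain the linear
coarsening law, with its constant and its scaling function, in the limit
$N\to\infty$ followed by $t\downarrow0$.
\end{rem}

\begin{rem}
The points $\bu_k$, $k\ge2$, have to be excluded from (H2). Take $k$ equally
spaced clusters of exactly the same size. Until two of them meet, their
distances are symmetric random walks with jump rate of order $N^2$. With
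probability bounded away from zero, the masses are therefore still
unchanged at time $t=1$.
\end{rem}

\begin{rem}
Two questions remain open. First, \eqref{dN} is slightly weaker than the
assumption of \cite{KL}, but the predictions of \cite{CCG} concern all
$d_N\ll1/L$. We expect Theorem \ref{thm3} to hold in that range. Second,
for times $t_N\to0$ we do not prove a sharp coarsening law. There we have
only the upper bound on the number of clusters in Proposition
\ref{p:down}.
\end{rem}

The limit arises from a cancellation. Two clusters with mass fractions
$\alpha>\beta$ meet about $vN(\alpha-\beta)$ times per unit time. The mass
fraction exchanged in one meeting has variance close to
$2\alpha\beta/(vN(\alpha-\beta))$. The product is $2\alpha\beta$, as in
\eqref{WF}. To turn this into a proof, we compare sums over neighboring
clusters with sums over all pairs, by means of a sawtooth function of their
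distance. An entropy estimate controls the errors, so we never need to
analyze collisions of three or more clusters. The comparison gives no
information when all masses are equal. This degenerate set includes the
starting point $\mathbf 0$ and needs a separate argument.

Several tools have antecedents. The drift of the fast dynamics is the
Volterra lattice, and the use of Lotka--Volterra integrals in stochastic
collision models goes back to Itoh \cite{Itoh}. See \cite{BFP} for an
averaging theorem with three species. The invariance of a collision under
reversal of space and time is used heuristically in \cite{CCG}. The
sawtooth functional is of the type used by Bony \cite{Bony} in kinetic
theory, and bounding a Dirichlet form by the initial entropy is the method
of \cite{GPV}.

Section \ref{sec2} analyzes one step of the cluster chain and proves
Theorem \ref{thm1}. Section \ref{sec3} bounds the number of clusters.
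Section \ref{sec4} contains the averaging estimate, and Section \ref{sec5}
treats equal masses. Theorems \ref{thm3} and \ref{thm4} are proved in
Section \ref{sec6}. The appendices contain facts on the limiting diffusion
and on random walks. Constants $C,c>0$, including those implicit in
$O(\cdot)$ and $\asymp$, depend only on $p$, $\rho$ and the time horizon
$T$ when one is fixed. We always take $N$ large.

\section{Avalanches and Proof of Theorem \ref{thm1}}\label{sec2}

Let $\cG$ be the generator of the cluster chain and $R(\zeta,\zeta')$ its
rates. We include transitions with $\zeta'=\zeta$, so that
$\sum_{\zeta'}R(\zeta,\zeta')=N$. Clusters have positions $x_i$, sizes
$n_i$ and masses $m_i=n_i/N$.

\subsection{A Single Avalanche}

Consider an empty site with $a$ particles on its left neighbor and $b$ on
its right neighbor, and put $s=a+b$. After a particle jumps to it, the fast
dynamics involves only these three sites. We call this evolution an
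\emph{avalanche}. The jump chain $(A_j,B_j)$ of the two outer occupation
numbers moves from $(A,B)$ to
\begin{equation}\label{steps}
(A-1,B),\quad(A+1,B),\quad(A,B+1),\quad(A,B-1)
\end{equation}
with respective weights $pA,\,qA,\,pB,\,qB$, whose sum is $A+B$. It stops
at the first step $\tau\ge0$ with $A_\tau+B_\tau\in\{0,s\}$. If $P_{A,B}$
denotes its law, the avalanches at this site have intensity
\[
\bN=\bN_{a,b}:=pa\,P_{a-1,b}+qb\,P_{a,b-1}.
\]

Put $X_j=A_jB_j$ and $Y_j=A_j-B_j$. Until $\tau$, the process $Y$ is a
simple random walk that steps down with probability $p$. As $|Y_j|\le s$,
\begin{equation}\label{tau}
\E[\tau^4]\le Cs^4.
\end{equation}
By \eqref{steps}, the conditional mean increments of $X$, $X^2$ and $XY$
are $0$, $X$ and $-vX$. Hence
\begin{equation}\label{mart}
X\quad\text{and}\quad vX^2+XY\quad\text{are martingales up to }\tau.
\end{equation}

If $ab=0$, the avalanche either restores the configuration or moves a
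cluster by one site. We call the latter a \emph{hop}. By the gambler's ruin
formula, a cluster of size $n$ hops to the right and to the left at rates
\begin{equation}\label{hop}
r_+(n)=\frac{vn}{1-(q/p)^n}\in[vn,n],\qquad r_-(n)=r_+(n)-vn .
\end{equation}

If $a,b\ge1$, we call the empty site a \emph{contact}. Let $I(\zeta)$ be
the number of contacts of $\zeta$. A starred sum runs over contacts, with
$a$ and $b$ the sizes on the left and on the right. An avalanche at a
contact is a \emph{merger} if $X_\tau=0$. A merger lowers $K$ by one, and
no other transition changes $K$.

Define the final sizes by $(\hat a,\hat b)=(A_\tau,B_\tau)$, except that we
put $(\hat a,\hat b)=(s,0)$ when all particles end on the middle site. A
hat on a function of the sizes denotes its value at the final sizes. Set
\[
y:=a-b,\qquad\Delta:=\hat a\hat b-ab,\qquad
\tN:=\frac{\hat a\hat b}{ab}\,\bN,\qquad y_\pm:=\max\{\pm y,0\}.
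\]
By \eqref{mart}, the total mass of $\tN$ is $pa+qb-1$.

\begin{lem}\label{l:av}
Uniformly in $a,b\ge1$,
\begin{enumerate}
\item[(a)] $\bN[\Delta]=-ab$, \ $\bN[|\Delta|^j]\le Cs(abs)^{j/2}$ for
$1\le j\le4$, \ and \ $\tN[|\Delta|]\le Cs^{5/2}$;
\item[(b)] $\tN[y-\hat y]=2vy_+^2+O(s^{15/8})$;
\item[(c)] $\bN[\Delta^2]=2ab\,y_+^2+O(ab\,s^{15/8})$;
\item[(d)] $\bN[\hat a\ne a]\le Ca$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{mart}, $\bN[\Delta]=pa(-b)+qb(-a)=-ab$. Let
$\Delta^*=\max_{j\le\tau}|X_j-X_0|$. The increments of $X$ are bounded by
$s$, and its predictable quadratic variation is at most
$\tau(ab+\Delta^*)$. The Burkholder--Rosenthal inequality and \eqref{tau}
give
\[
\E[(\Delta^*)^4]\le C\bigl((abs)^2+s^2\,\E[(\Delta^*)^4]^{1/2}+s^4\bigr).
\]
Since $s\le2ab$, it follows that $\E[(\Delta^*)^4]\le C(abs)^2$. Also
$|X_0-ab|\le s$, and $\bN$ has mass at most $s$. This proves the moment
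bounds. Finally, $\tN[|\Delta|]\le\bN[|\Delta|+\Delta^2/(ab)]$.

(b) We may assume that $s$ is large. We have
$\tN=p(a-1)\widetilde P_{a-1,b}+q(b-1)\widetilde P_{a,b-1}$, where
$\widetilde P$ is the Doob transform by $X$. Under $\widetilde P$, the
weights in \eqref{steps} are
\[
p(A-1),\quad q(A+1),\quad p(B+1),\quad q(B-1).
\]
Thus $Y$ is the same random walk as before, $A$ and $B$ stay positive, and
$\hat y=Y_\tau$. As $\hat y^2-y^2=-4\Delta$, part (a) gives
\begin{equation}\label{absy}
\tN\bigl[\,\bigl||\hat y|-|y|\bigr|\,\bigr]
\le2\,\tN[|\Delta|^{1/2}]\le Cs^{7/4}.
\end{equation}
Let $n=\lceil s^{7/8}\rceil$. If $|y|\le4n$, the claim follows from
\eqref{absy}, so assume $|y|>4n$.

Discard the paths on which $||\hat y|-|y||\ge n/2$, or on which $Y$ rises
by at least $n/2$ over some time interval. Their measure is at most
$Cs^{7/4}/n+Cs^2(q/p)^{n/2}=O(s^{7/8})$, so they contribute $O(s^{15/8})$.
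If $y<0$, the remaining paths have $\hat y<0$, and \eqref{absy} concludes.
If $y>0$, let $\sigma$ be the first step with $|Y-y|\ge n$. On the
remaining paths, $\tau<\sigma$ implies $\hat y>0$. On the other hand,
$\sigma\le\tau$ implies $\hat y<y-n/2$, and therefore $\hat y<0$. Hence
\begin{equation}\label{flip}
\tN[y-\hat y]=2y\,\tN[\sigma\le\tau]+O(s^{15/8}).
\end{equation}

The middle occupation number $Z=s-A-B$ starts from $1$, moves by $\pm1$,
and first vanishes at $\tau$. Its mean increment is $(vY-2)/(A+B)$. Put
$\beta=vy/s$. Before $\sigma$, the mean increment is at least
$(v(y-n)-2)/s>0$. During the first $n-2$ steps, which precede $\sigma$, it
is at most $\min\{1,v(y+n)/(s-n)\}$. Both bounds equal
$\beta+O(s^{-1/8})$. Comparison with the two corresponding random walks and
Lemma \ref{l:rw}(a) yield
\[
\widetilde P[\sigma\le\tau]=\frac{2\beta}{1+\beta}+O(s^{-1/8}).
\]
Since $pa+qb=s(1+\beta)/2$, we get $\tN[\sigma\le\tau]=vy+O(s^{7/8})$.
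Insert this in \eqref{flip}.

(c) By \eqref{mart},
\[
v\,\bN[\Delta^2]-v\,\bN[(X_0-ab)^2]=\bN[X_0Y_0-X_\tau Y_\tau]
=\bN[X_0(Y_0-y)]+ab\,\tN[y-\hat y].
\]
Both $\bN[(X_0-ab)^2]$ and $\bN[X_0(Y_0-y)]$ are $O(abs)$. Now use (b).

(d) Under $P_{a,b-1}$, let $\sigma$ be the first step that changes $A$, and
let $\gamma=a/v\ge1$. By convexity,
\[
pB\bigl((B+1)^\gamma-B^\gamma\bigr)+qB\bigl((B-1)^\gamma-B^\gamma\bigr)
\ge v\gamma B^\gamma=aB^\gamma\qquad(B\ge1).
\]
So $B_j^\gamma\one\{j<\sigma\}$ is a submartingale up to $\tau$, and
$P_{a,b-1}[\tau<\sigma]\ge(1-1/b)^\gamma\ge1-\gamma/b$. Therefore
$\bN[\hat a\ne a]\le pa+qa/v$.
\end{proof}

\subsection{Reversal of Space and Time}

For pairs $u=(a,b)$ and $u'$ of positive integers with the same sum, let
\[
r(u,u')=\bN_u[(\hat a,\hat b)=u'],\qquad
\tilde r(u,u')=\tN_u[(\hat a,\hat b)=u'],\qquad \bar u=(b,a).
\]

\begin{lem}\label{l:rev}
We have $r(u,u')=\tilde r(\bar u',\bar u)$. Moreover, for every
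$\zeta\in\cE$,
\begin{equation}\label{inflow}
\sum_{\zeta':K(\zeta')=K(\zeta)}R(\zeta',\zeta)=N-I(\zeta),\qquad
\sum_{\zeta':K(\zeta')=K(\zeta)+1}R(\zeta',\zeta)\le N .
\end{equation}
\end{lem}

\begin{proof}
Let $c(\cdot,\cdot)$ denote the weights in \eqref{steps}. Regard the
initial jump as a step from $u$. The intensity of a path
$u=w_0,\dots,w_j=u'$ is then
$\prod_{i<j}c(w_i,w_{i+1})/\prod_{0<i<j}|w_i|$, where $|(A,B)|=A+B$. Each
step between positive pairs satisfies
$c(w,w')/X(w)=c(\bar w',\bar w)/X(w')$. Multiplying along the path and
summing over paths proves the first claim.

Assign each transition into $\zeta$ that preserves $K$ to an empty site of
$\zeta$. For a hop, take the vacated site. Otherwise take the site of the
avalanche. By the first claim, a contact $(a,b)$ receives total rate
$pb+qa-1$. An empty site with neighbors $(a,0)$ receives
$pa-r_+(a)+r_-(a)=qa$. Likewise, one with neighbors $(0,b)$ receives $pb$.
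Summing gives $N-I(\zeta)$.

The merger rates of all positive pairs with sum $s$ add up to
\[
\sum_{a+b=s}\bigl[(pa+qb)-(pb+qa-1)\bigr]=s-1.
\]
A merger that produces a given cluster of $\zeta$ is specified by the pair
$(a,b)$ and by which of the three sites receives the particles. The rates
of such mergers thus sum to less than the size of the cluster. Sum over the
clusters.
\end{proof}

\subsection{The Sawtooth Functional}

Let $\psi(x)=\frac12-\frac xL$ for $x\in\{1,\dots,L-1\}$. This is an odd
function on $\mathbb T_L\setminus\{0\}$. Suppose that $g_{ij}=-g_{ji}$ are
functions of the family of sizes, where zero sizes are allowed. Assume that
they commute with relabeling, are unaffected by appending a zero size, and
satisfy $\sum_j|g_{ij}|\le\bar g$. Define
\[
\Psi:=\sum_{i\ne j}g_{ij}\,\psi(x_j-x_i).
\]
Given a contact at $x$, label its left and right clusters by $1$ and $2$.
Let $\Psi^\circ$ be the sum defining $\Psi$, with the pairs $(1,2)$ and
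$(2,1)$ omitted and with both $x_1$ and $x_2$ replaced by $x$. Then
$\Psi^\circ$ is symmetric in $(a,b)$.

\begin{lem}\label{l:saw}
We have
\[
\cG\Psi=\frac vL\sum_{i\ne j}(n_i-n_j)g_{ij}
+\csum\bN\bigl[\hat g_{12}-g_{12}+\hat\Psi^\circ-\Psi^\circ\bigr]
+O(\bar gI)+O(\bar g\,|\cG K|).
\]
The last term is absent if $g_{ij}=0$ whenever $n_i=0$.
\end{lem}

\begin{proof}
A hop of cluster $i$ by $\pm1$ changes $\Psi$ by $\pm\frac2L\sum_jg_{ij}$.
By \eqref{hop}, the hops would produce exactly the first term if there were
no contacts. Each contact suppresses two hops, of total rate at most $N$.
This costs $O(\bar g)$.

At a contact, $\Psi=g_{12}+\Psi^\circ+O(\bar g/L)$. The same holds after
the avalanche, whose rate is at most $N$. The one exception is that, after
a merger, the terms involving the cluster of size zero must be deleted.
They sum to $O(\bar g)$, and mergers occur at rate $|\cG K|$.
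\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{s:couple}

In this proof we remove the factor $\theta_N$ from \eqref{gen}. The process
is then the fast dynamics, interrupted by slow jumps at the times of a
Poisson process of rate $d_NN$.

We first bound the absorption time $D_0$ of the fast dynamics from an
arbitrary state. Its generator maps $\Pi=\prod_x\eta_x$ to $-L\Pi$. Hence
all sites are still occupied at time $t$ with probability at most
$(N/L)^Le^{-Lt}$, and an empty site appears in mean time $O(1)$. Cut the
torus at that site. The sum of the particle positions now performs a random
walk with mean increment $v$ in an interval of length $NL$. It jumps at
rate at least one until absorption. Thus $\E[D_0]\le CN^2$.

An avalanche makes $\tau$ steps, each at rate $Z(s-Z)\ge s/2$, where $Z$ is
the middle occupation number. By \eqref{tau}, its mean duration is $O(1)$.

Construct the successive states of the cluster chain, together with the
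durations $D_0,D_1,\dots$ of the corresponding fast evolutions,
independently of the Poisson times. This construction agrees with $\eta_N$
until a slow jump interrupts a fast evolution. The mean number of slow
jumps up to time $\theta_NT$ is $NLT$. So the fast evolutions begun by then
have total mean duration $O(N^2)$, and an interruption has probability
$O(d_NN^3)=o(1)$. This gives the coupling. It also gives the bound on the
time outside $\cE$, since $N^2/\theta_N\to0$.

Finally, consider the time from the last slow jump before $\theta_Nt$, or
from $0$ if there is none, until $\theta_Nt$. It is of order
$(d_NN)^{-1}\gg N^2$. With probability tending to one it exceeds the total
duration above, and then the process is in $\cE$. \qed

\medskip
From now on we work with the cluster chain.

\section{Entropy Estimate and the Number of Clusters}\label{sec3}

Let $H_k$ be the first time at which $K(\xi(t))\le k$. Let $S_M(\zeta)$ be
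the number of clusters of size at most $M$. This section proves the
following result.

\begin{prop}\label{p:down}
Uniformly in the initial state, for $1\le k\le N$,
\begin{equation}\label{down}
\E[H_k\wedge N^2]\le C\min\Bigl\{\frac{N^2}{k^2}\log\frac{eN}k,\
\Bigl(\frac Nk+N^{2/3}\Bigr)\log N\Bigr\}.
\end{equation}
Let $\mathcal B_{j,\epsilon}$ be the set of states in which
$S_{\epsilon N}\ge1$ and the $j$ largest clusters have total mass greater
than $31/32$. For fixed $j$ and $T$,
\begin{equation}\label{nodust}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\sup_{\xi(0)}\
\E\int_0^T\one\{\xi(Lt)\in\mathcal B_{j,\epsilon}\}\,dt=0.
\end{equation}
\end{prop}

Fix an initial state with at most $k\le N$ clusters and a deterministic
time $t_*\le N^2$. Let
\[
G(\zeta):=\int_0^{t_*}\PP[\xi(t)=\zeta]\,dt.
\]
For a measure $\mu$ on $\cE$, write $\mu[f]$ for the integral of $f$, and
set
\[
\cD(\mu):=\sum_{K(\zeta)=K(\zeta')}R(\zeta,\zeta')
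\bigl(\sqrt{\mu(\zeta)}-\sqrt{\mu(\zeta')}\bigr)^2 .
\]
If $K\ge2$, let $\ell_i$ be the number of positions that cluster $i$ can
take between its two neighbors without the state leaving $\cE$. Then
$\sum_i\ell_i\le2L$. Define
\begin{equation}\label{J}
J:=\sum_i\min\Bigl\{\frac1{\ell_i},\frac{n_i}{\ell_i^2}\Bigr\}
\ \ge\ \sum_i\frac1{\ell_i^2}\ \ge\ \frac{K^3}{4L^2}\qquad(K\ge2),
\end{equation}
and $J:=0$ if $K=1$. We need two estimates.

\begin{lem}\label{l:ent}
$G[I]+\cD(G)+G[J]\le Ck\log(eN/k)$.
\end{lem}

\begin{lem}\label{l:small}
If $0<M\le N/(4k)$, then $G[S_M]\le C\bigl(kM\log(N/M)+k^2\log N\bigr)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:down} under Lemmas \ref{l:ent}
and \ref{l:small}]
Start from $k\ge2$ clusters and take $t_*=N^2$. Before $H_{k/2}$ we have
$J\ge ck^3/N^2$, so
\[
\E[H_{k/2}\wedge N^2]\le C(N/k)^2\log(eN/k).
\]
Next put $M=N/(4k)$. Before $H_{k/2}$, either $S_M\ge k/4$, or more than
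$k/4$ clusters are larger than $M$. In the second case at least $k/8$ of
them have $\ell_i\le16L/k$, and so $J\ge ck^2/N$. The two lemmas give
\[
\E[H_{k/2}\wedge N^2]\le C(N/k+k)\log N.
\]
Summing over successive halvings proves \eqref{down}. For its second bound,
use the first estimate above $N^{2/3}$ clusters and the second below.

By \eqref{down}, the time with $K>\sqrt N$ does not contribute to
\eqref{nodust}. Divide the remaining time into the periods with
$k/2<K\le k$, where $k\le2\sqrt N$ is a power of two, and apply Lemma
\ref{l:small} from the start of each period. Fix $k_0\ge8j$. If $k>k_0$,
every state of $\mathcal B_{j,\epsilon}$ in this period has
$S_{N/(4k)}\ge k/4$. Indeed, otherwise more than $k/8$ clusters outside the
$j$ largest would each have mass above $1/(4k)$. These periods therefore
contribute at most $Ck_0^{-1}\log k_0+o(1)$. If $\epsilon\le1/(4k_0)$, the
periods with $k\le k_0$ contribute at most
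$Ck_0\epsilon\log(1/\epsilon)+o(1)$. Let $\epsilon\to0$ and then
$k_0\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{l:ent}}

We first show that every measure $\mu$ satisfies
\begin{equation}\label{poinc}
\mu[J]\le2\mu[I]+\tfrac2v\,\cD(\mu).
\end{equation}
Mark a cluster of size $n$, freeze the others, and list the resulting
states $\zeta_1,\dots,\zeta_\ell$ from left to right. Then
$R(\zeta_i,\zeta_{i+1})\ge vn$, and in $\zeta_\ell$ the marked cluster is
the left member of a contact. By the Cauchy--Schwarz inequality,
\[
\mu(\zeta_j)\le2\mu(\zeta_\ell)
+2\ell\sum_{i<\ell}\bigl(\sqrt{\mu(\zeta_i)}-\sqrt{\mu(\zeta_{i+1})}\bigr)^2.
\]
Multiply by $\min\{1/\ell,n/\ell^2\}$ and sum over $j$ and over all such
lists. Each contact and each hop to the right occurs once, which proves
\eqref{poinc}.

For a small constant $\lambda\in(0,1)$, define
\[
\nu(\zeta):=\prod_{j=1}^{K(\zeta)}\lambda\,(j/N)^3 .
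\]
There are at most $(LN)^j/j!^2$ states with $j$ clusters. So $\nu$ has total
mass at most one if $\lambda L/N\le\frac12$. By \eqref{inflow} and
\eqref{J},
\begin{equation}\label{adj}
\frac{\nu\cG}{\nu}\le-I+\frac{\lambda(K+1)^3}{N^2}
\le-I+C\lambda J+\frac8{N^2},
\end{equation}
with $C$ independent of $\lambda$.

Let $\mu_t$ be the law of $\xi(t)$, let $f_t=\mu_t/\nu$, and let
$\mathcal H(t)=\mu_t[\log f_t]$. Then $\mathcal H(t)\ge0$ and
$\mathcal H(0)\le k\log(1/\lambda)+3k\log(eN/k)$. Apply
$x\log(x'/x)\le x'-x-(\sqrt{x'}-\sqrt x)^2$ to each transition. Since $\nu$
depends only on $K$, this gives
\[
\mathcal H'(t)\le\mu_t[\nu\cG/\nu]-\cD(\mu_t).
\]
By \eqref{poinc} and \eqref{adj}, we can fix $\lambda$ so that the right
side is at most $-\frac12(\mu_t[I]+\cD(\mu_t))+8/N^2$. Integrate over
$[0,t_*]$. As $\cD$ is convex and homogeneous of degree one, we obtain the
bounds on $G[I]$ and $\cD(G)$. The bound on $G[J]$ follows from
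\eqref{poinc}. \qed

\subsection{Proof of Lemma \ref{l:small}}

We may assume $M\ge1$. For any $M\in[1,N]$, let $\varphi(n)=n/(n+M)$. At a
contact put $W=(M+a)(M+b)$. Then $\varphi(a)+\varphi(b)=2-M(2M+s)/W$ and
$\hat W=W+\Delta$. By Lemma \ref{l:av}(a),
\[
\Lambda_M:=\bN\bigl[\varphi(a)+\varphi(b)-\varphi(\hat a)-\varphi(\hat b)\bigr]
=\frac{M(2M+s)}{W^2}\Bigl(ab+\bN\Bigl[\frac{\Delta^2}{W+\Delta}\Bigr]\Bigr)
\ge0 .
\]
Dynkin's formula for $\sum_i\varphi(n_i)\in[0,k]$ gives
\begin{equation}\label{Lam}
G\Bigl[\csum\Lambda_M\Bigr]\le k.
\end{equation}

We claim that $\Lambda_M\ge ca/M$ when $M\le a\wedge b<2M$. In this range
$W\asymp ab\asymp Ms$, so $\Lambda_M\ge c$. This suffices if $a\le C_0M$,
for any fixed $C_0$. If $a>C_0M$ with $C_0$ large, Lemma \ref{l:av}(c)
gives $\bN[\Delta^2]\ge c\,abs^2$. Part (a) and $s\le2ab$ give
$\bN[\Delta^2(W+\Delta)]\le C(abs)^2$. By the Cauchy--Schwarz inequality,
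$\bN[\Delta^2/(W+\Delta)]\ge cs^2$, and the claim follows.

Apply the claim and \eqref{Lam} with $2^j$ in place of $M$, and sum over
$j\ge0$. For the value of $M$ in the lemma, we find
\begin{equation}\label{cont}
G\Bigl[\csum\frac{aM}{M+a\wedge b}\Bigr]
\le Ck\sum_{2^j\le N}\frac{2^jM}{M+2^j}\le CkM\log\frac NM .
\end{equation}

Now use Lemma \ref{l:saw} with $g_{ij}=\varphi(n_i)-\varphi(n_j)$ and
$\bar g=k$. We have $|\Psi|\le k^2$ and $G[|\cG K|]\le k$. The function
$\Psi^\circ$ is affine in $\varphi(a)+\varphi(b)$, with slope at most $k$
in absolute value. Hence
$|\bN[\hat\Psi^\circ-\Psi^\circ]|\le k\Lambda_M$. By Lemma \ref{l:av}(d),
\[
\bN[g_{12}-\hat g_{12}]=2\,\bN[\varphi(\hat b)-\varphi(b)]+\Lambda_M
\le\frac{CaM}{M+b}+\Lambda_M .
\]
Dynkin's formula, \eqref{Lam}, \eqref{cont} and Lemma \ref{l:ent} now give
\[
\frac vL\,G\Bigl[\sum_{i\ne j}(n_i-n_j)(\varphi(n_i)-\varphi(n_j))\Bigr]
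\le C\Bigl(kM\log\frac NM+k^2\log N\Bigr).
\]
All summands are nonnegative. Those with $n_i\ge2M$ and $n_j\le M$ are at
least $n_i/12$. The clusters of size at least $2M$ contain at least
$N-2Mk\ge N/2$ particles. The sum is therefore at least $NS_M/24$. \qed

\section{Averaging Estimate}\label{sec4}

Write $\m_N(t):=\m(\xi(Lt))$ and
\[
Q:=\phi_3-\phi_2^2 .
\]
When $\sum_im_i=1$, we have $Q=\sum_im_i(m_i-\phi_2)^2$, the variance of a
size-biased mass. On $\nabla$, the function $Q$ is nonnegative and vanishes
exactly at $\mathbf 0,\bu_1,\bu_2,\dots$.

Test functions are smooth functions on
$\{z\in[0,1]^L:\sum_iz_i\le1\}$. Let $\|F\|_n$ be the largest supremum norm
of a partial derivative of $F$ of order at most $n$. For $F\in\mathcal P$,
these norms are bounded uniformly in $L$. In this section we fix $T$,
assume that the initial state has at most $k$ clusters, and assume that
\[
\delta:=\Bigl(\frac kN\log\frac{eN}k\Bigr)^{1/2}+N^{-1/8}\le1 .
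\]

\begin{prop}\label{p:avg}
For every symmetric test function $F$, every stopping time $\sigma\le T$
of $\xi(L\,\cdot)$, and every $\alpha\in(0,1]$,
\begin{multline*}
\Bigl|\E\Bigl[F(\m_N(\sigma))-F(\m_N(0))
-\int_0^\sigma\fL F(\m_N(t))\,dt\Bigr]\Bigr|\\
\le C\|F\|_6\Bigl(\frac{\delta^{1/24}}\alpha
+\E\int_0^\sigma\bigl((1-\phi_2)\one\{Q\le\alpha\}\bigr)(\m_N(t))\,dt\Bigr).
\end{multline*}
\end{prop}

Fix $t\le T$ and take $t_*=Lt$ in the definition of $G$. Let $w$ be a
function that is symmetric in $z_3,\dots,z_L$. For distinct clusters $i,j$,
let $w_{ij}$ be its value when $z_1=m_i$, $z_2=m_j$, and the remaining
coordinates are the other masses, completed by zeros. Define
\[
\bC[w]:=G\Bigl[\csum m_im_jw_{ij}\Bigr],\qquad
\bM[w]:=\frac1L\,G\Bigl[\sum_{i\ne j}m_im_jw_{ij}\Bigr].
\]
In the first sum, $i$ and $j$ are the left and right clusters of the
contact. By Lemma \ref{l:av}(a),
\begin{equation}\label{phi2}
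\cG\phi_2=2\csum m_im_j\in[0,2\phi_2],
\qquad\text{and hence}\qquad\bC[1]\le\tfrac12 .
\end{equation}

Put $U=z_1z_2$, $V=z_1-z_2$ and $D=\partial_1-\partial_2$. Call a function
\emph{even} if it is symmetric in $z_1,z_2$. When $z_1+z_2$ and the other
coordinates are fixed, an even test function $w$ is a function of $U$, and
$\partial_Uw=-Dw/V$. Since $Dw$ vanishes on $\{V=0\}$, this quotient is an
average of $-\frac12D^2w$ over a segment. Thus $\partial_Uw$ is again
smooth and even, and
\begin{equation}\label{dU}
\|\partial_Uw\|_n\le C\|w\|_{n+2}\quad(n\le4),\qquad
D^2w=-2\,\partial_Uw+V^2\partial_U^2w .
\end{equation}
In this notation, Lemma \ref{l:av} implies
\begin{gather}
\bN[\hat U-U]=-U,\quad
\bN[(\hat U-U)^2]=2UV_+^2+O(UN^{-1/8}),\quad
\bN[|\hat U-U|^3]\le\frac{CU}{\sqrt N},\label{n1}\\
\tN[V-\hat V]=2vNV_+^2+O(N^{7/8}),\qquad
\tN[|\hat U-U|]\le C\sqrt N.\label{n2}
\end{gather}

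The proposition rests on two comparisons. The first counts overtakings. The
second says that the larger cluster spends as much time just ahead of the
smaller one as just behind it.

\begin{lem}\label{l:key}
For every even test function $w$ that is symmetric in $z_3,\dots,z_L$,
\begin{align}
\bM[V^2w]&=2\,\bC[V_+^2w]+O(\delta\|w\|_4),\label{k1}\\
\bC[V_+^2w]&=\bC[V_-^2w]+O(\delta\|w\|_2).\label{k2}
\end{align}
\end{lem}

\subsection{Proof of Proposition \ref{p:avg} under Lemma \ref{l:key}}

The two comparisons combine to give
\begin{equation}\label{CM}
\bC[V^2w]=\bM[V^2w]+O(\delta\|w\|_4).
\end{equation}
For symmetric $F$, Taylor's formula in $U$ and \eqref{n1} show that
\[
\bN[\hat F-F]=U\bigl(-\partial_UF+V_+^2\partial_U^2F+O(N^{-1/8}\|F\|_6)\bigr).
\]
By \eqref{k2}, we may replace $V_+^2$ by $V^2/2$ under $\bC$. Using
\eqref{dU}, we get
\begin{equation}\label{dyn}
\E[F(\m_N(t))]-F(\m_N(0))=\tfrac12\bC[D^2F]+O(\delta\|F\|_6).
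\end{equation}

It remains to remove the factor $V^2$ from \eqref{CM}. We do this by an
argument of Tanaka type. Let
\[
\chi_\epsilon(x):=\frac{\epsilon^2}{\epsilon^2+x^2},\qquad
\Xi_\epsilon:=\sum_{i\ne j}m_im_j\chi_\epsilon(m_i-m_j)\le1-\phi_2 .
\]

\begin{lem}\label{l:res}
If $\delta^{1/8}\le\epsilon\le1$, then
\[
\bC[\chi_\epsilon(V)]+\E\int_0^t(Q\,\Xi_\epsilon)(\m_N(s))\,ds
\le C\epsilon^{1/3}.
\]
\end{lem}

\begin{proof}
Let $f_\epsilon''=\chi_\epsilon$ with $f_\epsilon(0)=f_\epsilon'(0)=0$.
Then $|f_\epsilon'|\le2\epsilon$ and $0\le f_\epsilon(x)\le2\epsilon|x|$.
Put $\beta=\epsilon^{1/3}$ and
$\omega_i=\sum_{j\ne i}z_j\chi_\epsilon(z_i-z_j)$. Consider
\[
F_1=\sum_if_\beta(z_i)\in[0,2\beta],\qquad
F_2=\sum_{i<j}z_iz_jf_\epsilon(z_i-z_j)\in[0,2\epsilon].
\]
Both satisfy $\|F_i\|_6\le C\epsilon^{-4}$. Moreover,
\[
D^2F_1=\chi_\beta(z_1)+\chi_\beta(z_2),\qquad
D^2F_2\ge z_1\omega_1+z_2\omega_2-C\epsilon .
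\]
By \eqref{dyn}, the even function
\[
W:=\chi_\beta(z_1)+\chi_\beta(z_2)+\beta^{-2}(z_1\omega_1+z_2\omega_2)
\]
therefore satisfies $\bC[W]\le C\beta$. Since $\|W\|_4\le C\epsilon^{-5}$,
\eqref{CM} also gives $\bM[V^2W]\le C\beta$.

We have $\chi_\epsilon(V)\le2W$ and $\omega_1\le2W$. Indeed, $W\ge\frac12$
if $z_1\wedge z_2\le\beta$, and otherwise the last term of $W$ dominates
both quantities. The first inequality bounds $\bC[\chi_\epsilon(V)]$. The
second bounds $\bM[V^2\omega_1]$. This is at least the expected integral in
the lemma, because $\sum_jm_j(m_i-m_j)^2\ge Q$ for every $i$.
\end{proof}

Take $\epsilon=\delta^{1/8}$. Apply \eqref{CM} to
$w=D^2F/(\epsilon^2+V^2)$, for which $\|w\|_4\le C\epsilon^{-6}\|F\|_6$.
Together with \eqref{dyn} and Lemma \ref{l:res}, this yields
\begin{equation}\label{cut}
\Bigl|\E\Bigl[F(\m_N(t))-F(\m_N(0))
-\int_0^t\fL_\epsilon F(\m_N(s))\,ds\Bigr]\Bigr|\le C\delta^{1/24}\|F\|_6 ,
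\end{equation}
where $\fL_\epsilon$ is \eqref{WF} with the extra factor
$1-\chi_\epsilon(m_i-m_j)$ in each term. The bound is uniform in $t\le T$
and in initial states with at most $k$ clusters. Since $K$ never increases,
we can subtract the contribution of $[\sigma,T]$ by the strong Markov
property. So \eqref{cut} also holds at $\sigma$. Finally,
\[
|\fL F-\fL_\epsilon F|\le C\|F\|_2\,\Xi_\epsilon
\le C\|F\|_2\bigl(\alpha^{-1}Q\,\Xi_\epsilon+(1-\phi_2)\one\{Q\le\alpha\}\bigr),
\]
and Lemma \ref{l:res} completes the proof. \qed

\subsection{Proof of Lemma \ref{l:key}}

For \eqref{k1}, use Lemma \ref{l:saw} with $g_{ij}=(UVw)_{ij}$. Here
$|\Psi|\le\|w\|_0$, we may take $\bar g=\|w\|_0$, and the merger error is
absent. The first term of $\cG\Psi$ integrates to $vN\,\bM[V^2w]$.

At a contact, $\Psi^\circ$ is even. Leibniz's rule and $\sum_iz_i\le1$ give
$\|\Psi^\circ\|_4\le C\|w\|_4$. Hence
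$\bN[\hat\Psi^\circ-\Psi^\circ]=O(U\|w\|_4)$ by \eqref{dU} and \eqref{n1}.
By \eqref{n1} and \eqref{n2},
\[
\bN[\hat g_{12}-g_{12}]=U\,\tN[\hat V\hat w-Vw]-UVw
=-2vN\,UV_+^2w+O(UN^{7/8}\|w\|_2).
\]
Dynkin's formula and \eqref{phi2} now give
\[
vN\bigl|\bM[V^2w]-2\,\bC[V_+^2w]\bigr|\le C\|w\|_4\,(N^{7/8}+G[I]).
\]
Since $G[I]\le CN\delta^2$ by Lemma \ref{l:ent}, this proves \eqref{k1}.

For \eqref{k2}, consider the transitions $\zeta\to\hat\zeta\ne\zeta$ caused
by an avalanche at a contact that is not a merger. All sums below run over
these transitions. Give each the weight $e=\hat U(V-\hat V)w$. By
\eqref{n2},
\[
\sum G(\zeta)R(\zeta,\hat\zeta)\,e=2vN\,\bC[V_+^2w]+O(N^{7/8}\|w\|_0).
\]
Now fix $\hat\zeta$ and the contact. By Lemma \ref{l:rev}, the sum over
$\zeta$ is an integral with respect to $\tN$, started from the reflected
final pair. Reflection changes the sign of $V$ and preserves $U$ and $w$.
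Also $|w-\hat w|\le C\|w\|_2|U-\hat U|$. So \eqref{n2} gives
\[
\sum G(\hat\zeta)R(\zeta,\hat\zeta)\,e
=2vN\,\bC[V_-^2w]+O(N^{7/8}\|w\|_2).
\]
Since $e^2\le4\hat U\|w\|_0^2$ and $\tN$ has mass at most $N$, the same two
ways of summing show that
\[
\sum\bigl(G(\zeta)+G(\hat\zeta)\bigr)R(\zeta,\hat\zeta)\,e^2
\le8N\|w\|_0^2\,\bC[1].
\]
By the Cauchy--Schwarz inequality and Lemma \ref{l:ent},
\[
\Bigl|\sum\bigl(G(\zeta)-G(\hat\zeta)\bigr)R(\zeta,\hat\zeta)\,e\Bigr|
\le C\|w\|_0\sqrt{N\,\cD(G)}\le CN\delta\|w\|_0 .
\]
Divide by $2vN$. \qed

\section{Configurations with Equal Masses}\label{sec5}

Proposition \ref{p:avg} leaves open the possibility that the process waits
near $\{Q=0\}$. The two lemmas of this section will exclude such a delay at
$\bu_2$ and at $\mathbf 0$. Let $\cT_{k,\epsilon}$ be the set of states with
exactly $k$ clusters whose masses differ pairwise by at most $\epsilon$.

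\begin{lem}\label{l:tie}
Let $k\ge2$ and $N^{-1/100}\le\epsilon\le1/(2k)$. If $K(\xi(0))=k$, then
\[
\E\int_0^T\one\{\xi(Lt)\in\cT_{k,\epsilon}\}\,dt
\le Ck^3\epsilon^{1/3}+\frac Ck\,\one\{\xi(0)\in\cT_{k,\epsilon}\}.
\]
\end{lem}

\begin{proof}
Write $\cT=\cT_{k,\epsilon}$ and take $t_*=LT$. In $\cT$, all masses are at
least $1/(2k)$. Since $\delta\le2N^{-1/8}$, Lemma \ref{l:res} applies and
gives
\[
G[I\one_\cT]\le8k^2\,\bC[\chi_\epsilon(V)]\le Ck^2\epsilon^{1/3}.
\]

It remains to bound the periods spent in $\cT$ without any contact. During
such a period, the clusters are independent random walks. The \emph{gap}
between two consecutive clusters, meaning their distance minus two, is a
nearest-neighbor walk with jump rate at least $vN/k$.

A period that does not begin at time $0$ begins with a hop out of a state
of $\cT$ that has a contact. The mean number of these periods is at most
$NG[I\one_\cT]$. At the start of each, some gap equals one, and that gap
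stays in $(0,L)$ during the period. By Lemma \ref{l:rw}(b), the mean length
of the period is at most $2Lk/(vN)$, whatever the drift of the gap. These
periods have total mean length at most $CLk^3\epsilon^{1/3}$.

For a period beginning at time $0$, run the independent walks freely for
time $L/k$. The gaps sum to at most $L$, so at the end one of them has mean
at most $L/k$. Its variance is at least $vNL/k^2\ge c(L/k)^2$, and its
increment is a difference of independent Poisson variables. By the
Berry--Esseen theorem, it is nonpositive with probability at least $c$.
Iterating shows that the period has mean length at most $CL/k$.
\end{proof}

\begin{lem}\label{l:zero}
Let $\sigma_\epsilon=\inf\{t:\phi_2(\m_N(t))\ge\epsilon\}$. If
$0<\epsilon\le36^{-2}$, then
\[
\limsup_{N\to\infty}\ \sup_{\xi(0)}\ \E[\sigma_\epsilon\wedge1]\le C\epsilon .
\]
\end{lem}

\begin{proof}
Put $\gamma=10^{-4}$, $\beta=N^{-\gamma/3}$ and $\alpha=N^{-2\gamma}$. In
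this proof, durations are measured on the time scale of $\m_N$ and are
truncated at one.

\smallskip\noindent
\emph{Step 1: the masses spread out.} By \eqref{down}, we have
$K\le N^{\gamma/40}$ after a mean time $o(1)$. By Lemma \ref{l:small} with
$M=\beta N$, after a further mean time $o(1)$ we reach a state in which all
masses exceed $\beta$. Let $k$ be its number of clusters. Suppose that it
has $\phi_2<\epsilon$ and $Q<\beta^3$. Then $k\ge1/\phi_2>1/\epsilon$. Since
$m_i(m_i-\phi_2)^2\le Q$,
\begin{equation}\label{near}
Q<\beta^3\ \text{ and }\ m_i>\beta\quad\Longrightarrow\quad
|m_i-\phi_2|<\beta .
\end{equation}
So the state belongs to $\cT_{k,2\beta}$.

The chain stays in $\cT_{k,2\beta}$ as long as $Q<\beta^3$. To see this,
consider an avalanche at a contact, from this set to a state with
$Q<\beta^3$. As $k\ge3$, some cluster is untouched. By \eqref{near}, the new
value of $\phi_2$ is then within $3\beta$ of $1/k$. The larger new mass is
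consequently at most $1/k+4\beta$, and the smaller is at least
$1/k-8\beta>\beta$. Thus \eqref{near} applies to all $k$ clusters.

By Lemma \ref{l:tie}, the mean time until $Q\ge\beta^3$ is at most
$Ck^3\beta^{1/3}+C/k\le o(1)+C\epsilon$. Altogether, in mean time at most
$C\epsilon+o(1)$, either $\phi_2$ reaches $\epsilon$, or we reach a state
with
\begin{equation}\label{good}
K\le N^{\gamma/40},\qquad Q\ge N^{-\gamma},\qquad\phi_2<\epsilon .
\end{equation}

\smallskip\noindent
\emph{Step 2: a Lyapunov function.} Suppose that $\sum_im_i=1$, that $Q>0$,
and that the largest mass satisfies $m_1\le1/36$. Let
$\Gamma(F)=\sum_{i<j}m_im_j(\partial_iF-\partial_jF)^2$. This is the
variance of $\partial_iF$ when $i$ has law $\m$. Direct computation gives
\[
\fL\phi_2=2(1-\phi_2),\quad\Gamma(\phi_2)=4Q,\quad
\fL Q=2\phi_2(1-\phi_2)-14Q,\quad\Gamma(Q)\le9m_1^2Q .
\]
For the last bound, use $\partial_iQ+\phi_2^2=(m_i-\phi_2)(3m_i-\phi_2)$
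and $\phi_2\le m_1$. Now $\fL(1/F)=-\fL F/F^2+2\Gamma(F)/F^3$ and
$Q\le m_1\phi_2$. Therefore
\[
\fL\frac1Q\le\frac{18m_1^2-\phi_2}{Q^2},\qquad
\fL\frac1{\phi_2}\le-\frac1{\phi_2^2}.
\]
If $\phi_2<18m_1^2$, then $\phi_2\le m_1/2$ and $Q\ge m_1^3/4$. In that case
$\fL(1/Q)\le288\,m_1^{-4}\le10^5\phi_2^{-2}$. In all cases,
\begin{equation}\label{lyap}
\fL\Bigl(\frac1Q+\frac{10^5}{\phi_2}\Bigr)\le0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the masses stay spread out and grow.} Start from a state
satisfying \eqref{good}, so that $\delta\le2N^{-1/8}$. Let $\sigma$ be the
first time at which $Q\le\alpha$, or $\phi_2\ge\epsilon$, or $t=1$. Before
$\sigma$, we have $\phi_2\ge Q>\alpha$ and $m_1\le\sqrt\epsilon\le1/36$.

Fix a smooth, positive, nonincreasing function $f$ on $\mathbb R$ with
$f(x)=1/x$ for $x\ge1$. Set
\[
F=\alpha^{-1}\bigl(f(Q/\alpha)+10^5f(\phi_2/\alpha)\bigr).
\]
Then $\|F\|_6\le C\alpha^{-7}$, and $\fL F\le0$ before $\sigma$ by
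\eqref{lyap}. Since $\alpha^{-8}\delta^{1/24}\to0$, Proposition \ref{p:avg}
gives
\[
\alpha^{-1}\PP[Q(\m_N(\sigma))\le\alpha]\le\E[F(\m_N(\sigma))]\le CN^\gamma .
\]
So $\sigma=\sigma_\epsilon\wedge1$ with probability $1-o(1)$.

A transition at most doubles $\phi_2$. Proposition \ref{p:avg} with
$F=\phi_2$ therefore gives $2(1-\epsilon)\E[\sigma]\le2\epsilon+o(1)$.
Combine this with Step 1 by the strong Markov property.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec6}

In the next three lemmas, the cluster chain starts from deterministic
states satisfying (H2). This includes the case $\m^0=\mathbf 0$. In
particular, $\delta\to0$ in Proposition \ref{p:avg}.

\begin{lem}\label{l:tight}
The processes $\m_N$ are tight, and every limit point is continuous.
\end{lem}

\begin{proof}
Let $F\in\mathcal P$. Apply Proposition \ref{p:avg} with $\alpha=1$ to $F$
and to $F^2$. We obtain
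\[
\E\bigl[(F(\m_N(t))-F(\m_N(0)))^2\bigr]\le C_F\,(t+\delta^{1/24}),
\]
uniformly over all starting states that the chain can reach. By the strong
Markov property and Aldous' criterion, $F(\m_N)$ is tight. By \eqref{n1}
and \eqref{phi2}, the expected sum of the cubes of its absolute jumps in
$[0,T]$ is at most $C_FN^{-1/2}$. So its limit points are continuous. The
functions $\phi_n$ embed the compact space $\nabla$ in a countable product
of intervals, and the lemma follows.
\end{proof}

Fix a convergent subsequence. By Skorokhod's representation theorem, we may
assume that $\m_N\to\m$ locally uniformly, almost surely. Let $K_N(t)$ be
the number of nonzero coordinates of $\m_N(t)$.

\begin{lem}\label{l:count}
Along a further subsequence, the following holds almost surely for almost
every $t$. If $\m(t)$ has exactly $j<\infty$ nonzero coordinates and they
sum to one, then $K_N(t)=j$ for all large $N$.
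\end{lem}

\begin{proof}
At such a time, $K_N(t)\ge j$ for large $N$. For every $\epsilon>0$ and all
large $N$, the inequality $K_N(t)>j$ forces the state to lie in
$\mathcal B_{j,\epsilon}$. By \eqref{nodust}, $K_N\to j$ in
$dt\otimes\PP$ measure on the set in question, restricted to any bounded
time interval. Extract a diagonal subsequence.
\end{proof}

\begin{lem}\label{l:mp}
The process $\m$ solves the martingale problem for $(\fL,\mathcal P)$.
\end{lem}

\begin{proof}
Fix $T$. For $F\in\mathcal P$, set
\[
M_t^F=F(\m(t))-\int_0^t\fL F(\m(s))\,ds,\qquad
\Theta_t=\int_0^t\bigl((1-\phi_2)\one\{Q=0\}\bigr)(\m(s))\,ds .
\]
Let $s<t\le T$, and let $\Upsilon\ge0$ be a bounded continuous function of
finitely many values of the path up to time $s$. Apply the Markov property
at $s$ and Proposition \ref{p:avg}. Let $N\to\infty$, using that
$\{Q\le\alpha\}$ is closed, and then let $\alpha\to0$. This gives
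\[
\bigl|\E[\Upsilon\,(M^F_t-M^F_s)]\bigr|\le C_F\,\E[\Upsilon\,(\Theta_t-\Theta_s)].
\]
Thus $C_F\Theta\pm M^F$ are submartingales on $[0,T]$, and it suffices to
prove that $\Theta\equiv0$. If $\m^0=\bu_1$, this holds because
$\phi_2(\m_N)$ is a submartingale bounded by one. Assume $\m^0\ne\bu_1$.

Let $s_n=\inf\{t:Q(\m(t))\ge1/n\}$. Then $s_n\downarrow0$ almost surely.
This is clear if $Q(\m^0)>0$. If $\m^0=\mathbf 0$, Lemma \ref{l:zero} gives
\[
\PP\Bigl[\sup_{s\le t}\phi_2(\m(s))<\epsilon\Bigr]\le\frac{C\epsilon}t
\qquad(0<t\le1)
\]
for all small $\epsilon$. So $\phi_2(\m)$ leaves zero immediately. Being
continuous, it takes values outside $\{0,1,\frac12,\frac13,\dots\}$ at
arbitrarily small times, and $Q>0$ at those times.

Work on $\{s_n<\infty\}$. From $s_n$ until the next zero of $Q(\m)$, the
process $\Theta$ is constant. By optional stopping, $\m$ solves the stopped
martingale problem on this interval. Well-posedness of a martingale problem
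implies uniqueness up to the exit from an open set
\cite[Theorem 4.6.1]{EK86}. So $\m$ is a Wright--Fisher diffusion on this
interval. By Theorem \ref{thm2}(a) and (b), the interval contains an open
subinterval $\mathcal I$ on which $\m$ has exactly two nonzero coordinates,
which are distinct and sum to one. On $\mathcal I$ we have
$\Theta\le s_n$.

Fix $\epsilon\le1/4$. Let $E_\epsilon$ be the event that $s_n<\infty$ and
that these two coordinates differ by more than $\epsilon$ somewhere in
$\mathcal I$. Let $\tau_N$ be the first time at which $K_N=2$ and the two
masses differ by more than $\epsilon$. On $E_\epsilon$, Lemma \ref{l:count}
provides $t_0\in\mathcal I$ with $\tau_N\le t_0$ for all large $N$. After
$t_0$ we have $K_N\le2$, so $\Theta$ can grow only when $\m=\bu_2$. At each
such time, the chain is in $\cT_{2,\epsilon}$ for all large $N$. At time
$\tau_N$ it is not in $\cT_{2,\epsilon}$. Fatou's lemma and Lemma
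\ref{l:tie}, applied from $\tau_N$, give
\[
\E\bigl[(\Theta_T-s_n)_+\one_{E_\epsilon}\bigr]\le C\epsilon^{1/3}.
\]
As $\epsilon\downarrow0$, the events $E_\epsilon$ increase to
$\{s_n<\infty\}$. Hence $\Theta_T\le s_n$ almost surely for every $n$, and
$\Theta_T=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
By conditioning and passing to subsequences, we may assume that the initial
configurations are deterministic. By Theorem \ref{thm1}, it suffices to
prove the assertions for the cluster chain.

Assume (H2). Lemmas \ref{l:tight} and \ref{l:mp}, together with Theorem
\ref{thm2}, show that $\m_N$ converges to the Wright--Fisher diffusion. By
Lemma \ref{l:count} and Theorem \ref{thm2}(a), along subsequences
$K_N(t)\to\kappa(t)$ for almost every $t$, almost surely. These functions
are nonincreasing and integer-valued. So the convergence is locally uniform
near every continuity point $t>0$ of $\kappa$, and the hitting times of $1$
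converge. Since $\kappa$ has no fixed jump times, Theorem \ref{thm4}
follows.

Assume (H1), and consider $\sum_x(\eta_x^2+2\eta_x\eta_{x+1})$. A jump from
$x$ to $x+1$ changes it by $2(\eta_{x+2}-\eta_{x-1})$, and the reverse jump
by the opposite amount. Its drift under the fast dynamics is therefore
\[
2v\sum_x\eta_x\eta_{x+1}(\eta_{x+2}-\eta_{x-1})=0 .
\]
It follows that $\E[\phi_2(\m(\xi(0)))]\le3\max_x\eta_N(0)_x/N\to0$. Choose
$t_N\to\infty$, with $t_N\le\log N$, so slowly that
$e^{2t_N}\E[\phi_2(\m(\xi(0)))]\to0$. By \eqref{phi2} and Doob's
inequality, $\sup_{t\le t_N}\phi_2(\m(\xi(t)))\to0$ in probability. By the
first bound in \eqref{down}, $K(\xi(t_N))/N\to0$ in probability. Thus
$\xi(t_N)$ satisfies (H2) with $\m^0=\mathbf 0$. Since $t_N/L\to0$, the
previous case completes the proof.
\end{proof}

\appendix

\section{Wright--Fisher Diffusion}\label{appA}

\begin{proof}[Proof of Theorem \ref{thm2}]
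With the convention $\phi_1=1$,
\[
\fL\phi_n=n(n-1)(\phi_{n-1}-\phi_n),\qquad
\fL(\phi_n\phi_l)-\phi_n\fL\phi_l-\phi_l\fL\phi_n
=2nl(\phi_{n+l-1}-\phi_n\phi_l).
\]
So $\fL$ preserves the finite-dimensional space of elements of $\mathcal P$
of at most a given degree. The expectations of these functions solve a
linear differential equation. As $\mathcal P$ is dense in $C(\nabla)$, the
one-dimensional laws are unique. This implies uniqueness
\cite[Theorem 4.4.2]{EK86}.

For existence, take a probability measure $\mu$ on $[0,1]$ whose atoms have
masses $m_i(0)$. Run the Fleming--Viot process without mutation from $\mu$,
at twice the usual speed. By the transition formula of Ethier and Griffiths
\cite{EG}, its value at time $t>0$ has the law of
$\sum_{i\le k}W_i\delta_{y_i}$. Here $k$ is the death process of (c) at
time $t$, the vector $W$ is uniform on the simplex, and the $y_i$ are
independent samples from $\mu$. Once the support is finite, the atom masses
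evolve as the finite-dimensional diffusion \eqref{WF}. Thus the ranked
atoms solve the martingale problem on $(0,\infty)$. They tend to $\m(0)$ as
$t\downarrow0$, in probability by the formula and almost surely by
martingale convergence. The formula also gives (c). It shows that the law
of the monotone process $\kappa$ is continuous in $t>0$, which excludes
fixed jump times.

It remains to check fixation and (b), starting from finitely many types. By
It\^o's formula, the diffusion is a time change of $(Z_i/\sum_jZ_j)_i$,
where the $Z_i$ are independent diffusions with generator $z\partial_z^2$,
absorbed at zero. Their extinction times are finite and have continuous
laws, and the law of $Z_i(t)$, $t>0$, has no atom in $(0,\infty)$. Hence
types disappear one at a time, and fixation occurs in finite time. When a
type disappears, the surviving masses are distinct. Finally, away from zero
the processes $\sqrt{2Z_i}$ are locally absolutely continuous with respect
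to independent Brownian motions. So three positive masses never coincide at
a positive time. These facts imply (b).
\end{proof}

\section{Estimates for Random Walks}\label{appB}

\begin{lem}\label{l:rw}
Consider a random walk with steps $\pm1$ and mean increment
$\beta\in[-1,1]$, started from $1$. Let $H$ be its hitting time of $0$.
\begin{enumerate}
\item[(a)] If $\beta\ge0$, then $\PP[H<\infty]=(1-\beta)/(1+\beta)$ and
$\PP[n<H<\infty]\le Cn^{-1/2}$, uniformly in $\beta$.
\item[(b)] The exit time from $(0,L)$ has mean at most $2L$.
\end{enumerate}
\end{lem}

\begin{proof}
The first formula in (a) is the gambler's ruin formula. The probability of
$\{H=2j+1\}$ equals $(1-\beta)(1-\beta^2)^j$ times its value for the
symmetric walk, which gives the tail bound.

In (b), the cases $\beta\in\{0,-1\}$ are immediate. Otherwise let
$r=(1-\beta)/(1+\beta)$. The walk exits at $L$ with probability
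$\pi=(\sum_{j=0}^{L-1}r^j)^{-1}$, and the mean exit time is
$(L\pi-1)/\beta$. If $\beta>0$, then $\pi\le1-r+1/L\le2\beta+1/L$. If
$\beta<0$, then $L\pi\ge r^{-L}\ge1-2L|\beta|$.
\end{proof}

\end{document}
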